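# Mean-field bounds to all orders in $1/d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup and Chayes proved that the magnetization of a nearest-neighbor ferromagnet on $\mathbb Z^d$ minimizes the mean-field free energy up to an error of order $1/d$. We show that adding $k-1$ explicit corrections to the mean-field free energy reduces the error to $(Ck/d)^k$. Taking $k$ proportional to $d$ makes it exponentially small. The bound holds for all $k\ge1$, all $d\ge3$ and all ergodic Gibbs states. The constant $C$ depends only on the number of spin components, and up to its value the bound is optimal for every $k\le d$. As applications, we expand the transition point of the Potts model to all orders in $1/d$, and we prove that the three-component cubic model has a first-order transition in high dimensions, although its mean-field transition is continuous.

## 1. Introduction

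### 1.1 Motivation and outline

Biskup and Chayes [BC] turned mean-field theory into a method for proving first-order transitions. Their Main Theorem says that the extremal magnetizations $m_\star$ of a nearest-neighbor ferromagnet on $\mathbb Z^d$ obey
$$\Phi(m_\star)\le\inf\Phi+\tfrac12 Jn\kappa I_d. \tag{1.1}$$
Here $\Phi$ is the mean-field free-energy function, $J$ is the coupling, $n$ and $\kappa$ are the dimension and maximal squared length of a spin, and $I_d\sim1/(2d)$. A barrier in $\Phi$ that exceeds the error term forces the magnetization to jump. The method was extended to spread-out couplings in [BCC]. For general coupling matrices, the error of the mean-field free energy is estimated in [BM, El]; on $\mathbb Z^d$ the bounds of [El] are of order $d^{-1/2}$.

Effects smaller than $1/d$ are invisible to (1.1). Physicists compute them from formal $1/d$ expansions [FG, GF, Pl, GY]. For the connective constant of self-avoiding walk, such an expansion was justified to all orders by Hara and Slade [HS], and with factorial remainder bounds by Graham [Gr]. For the general models of [BC], we know of no published bound that goes beyond order $1/d$.

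We prove a version of (1.1) at every order, with the optimal remainder. It requires no assumption on the minima of $\Phi$, so it covers critical points, phase coexistence and broken continuous symmetries alike. It is also uniform in the temperature, the field and the single-spin distribution.

The rest of Section 1 defines the models and states the general results. Section 2 treats the Potts and cubic models. The general bounds are proved in Section 3, the applications in Section 4, and optimality in Section 5.

### 1.2 Models of interest

Let $d\ge3$. The spins $S_x\in\mathbb R^n$ have a compactly supported *a priori* law $\mu$, and $\kappa$ is the maximum of $|S|^2$ on its support. For $J>0$ and $b\in\mathbb R^n$, the Hamiltonian, with the inverse temperature absorbed, is
$$H=-\frac J{2d}\sum_{\langle x,y\rangle}S_x\cdot S_y-\sum_x b\cdot S_x .$$
Let $F=-\lim|\Lambda|^{-1}\log Z_\Lambda$ be the free energy.

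We use the following standard facts about continuous finite-range interactions [Ge, Chapters 14–16]. The free energy does not depend on boundary conditions. It is the minimum, over translation-invariant measures $\nu$, of the energy per site plus the specific relative entropy $s(\nu)$ with respect to $\mu^{\mathbb Z^d}$. The minimizers are the translation-invariant Gibbs states, and their ergodic components are again Gibbs states.

Let $\mathscr M(J,b)$ be the set of magnetizations $\nu(S_0)$ of translation-ergodic Gibbs states. By ergodic decomposition, it contains the extremal magnetizations considered in [BC].

Let $P$ be the transition matrix of simple random walk, with symbol $\hat P(\theta)=d^{-1}\sum_j\cos\theta_j$. With $d\theta$ the normalized measure on $[-\pi,\pi)^d$, put
$$I_d=\int\frac{\hat P^2}{1-\hat P}\,d\theta=\int\frac{d\theta}{1-\hat P}-1 .$$
Then $I_d\le I_3<1$ and $I_d=(1+o(1))/(2d)$.

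### 1.3 Mean-field formalism

Let $G(h)=\log\int e^{h\cdot S}\mu(dS)$ and let $G^*$ be its Legendre transform. The mean-field free-energy function and its dual form are
$$\Phi(m)=G^*(m)-\tfrac J2|m|^2-b\cdot m,\qquad \Psi(m)=\tfrac J2|m|^2-G(Jm+b).$$
Legendre duality gives
$$\Psi(m)=\inf_{m'}\big[\Phi(m')+\tfrac J2|m-m'|^2\big],\qquad \Phi(m)=\sup_{m'}\big[\Psi(m')-\tfrac J2|m-m'|^2\big]. \tag{1.2}$$
So $\Psi\le\Phi$, and the two functions have the same minimizers and the same minimum $F_{\rm MF}$. Product measures in the variational principle show that $F\le F_{\rm MF}$.

The corrections are those of the linked-cluster expansion [Wo]. Let $\Gamma=(V,E)$ be a connected loopless multigraph with $j\ge1$ edges, and fix a vertex $o$. Put
$$w_\Gamma(h)=\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{\iota:E\to\{1,\dots,n\}}\ \prod_{v\in V}\Big(\prod_{e\ni v}\partial_{\iota(e)}\Big)G(h),\qquad t_\Gamma=\sum_{\substack{x:V\to\mathbb Z^d\\ x_o=0}}\ \prod_{uv\in E}P(x_u,x_v),$$
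where automorphisms include permutations of parallel edges.

Suppose $\Gamma$ has no bridge. Then every edge lies on a cycle, so every coordinate direction used by $x$ is used at least twice. Hence $(2d)^jt_\Gamma$ is a fixed linear combination of the $\binom dr$ with $1\le r\le j/2$, and
$$t_\Gamma=\sum_{j/2\le i<j}t_{\Gamma,i}\,(2d)^{-i} \tag{1.3}$$
with $t_{\Gamma,i}$ independent of $d$. Define
$$a_i(h)=\sum_{\Gamma\text{ bridgeless},\ i<|E|\le2i}J^{|E|}\,t_{\Gamma,i}\,w_\Gamma(h).$$
This is a finite sum. Only the double edge contributes to $a_1$:
$$a_1(h)=\tfrac14J^2\,\mathrm{Tr}\big[(\nabla^2G(h))^2\big]. \tag{1.4}$$

Let $\mathscr D=\{m:\Psi(m)\le F_{\rm MF}+n\}$. In analogy with (1.2), the *free-energy functions of order $k$* are
$$\Psi_k(m)=\Psi(m)-\sum_{i=1}^{k-1}\frac{a_i(Jm+b)}{(2d)^i},\qquad \Phi_k(m)=\max_{m'\in\mathscr D}\big[\Psi_k(m')-\tfrac J2|m-m'|^2\big].$$

### 1.4 Main results

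We first extend (1.1) to all ergodic states and make it uniform in $J$ and $\mu$.

**Theorem 1.1.** *Every $m_\star\in\mathscr M(J,b)$ satisfies*
$$\Phi(m_\star)\le F+\tfrac n2\min\{1,J\kappa\}\,I_d .$$
*In particular, $\mathscr M(J,b)\subset\mathscr D$.*

**Main Theorem.** *For each $n$ there is $C<\infty$ such that, for all $d\ge3$, $k\ge1$, $\mu$, $J>0$, $b$ and $m_\star\in\mathscr M(J,b)$,*
$$F-\Big(\frac{Ck}d\Big)^k\le\min_{\mathscr D}\Psi_k\le\Psi_k(m_\star)\le\Phi_k(m_\star)\le F+\Big(\frac{Ck}d\Big)^k. \tag{1.5}$$
*In particular,*
$$\Phi_k(m_\star)\le\inf_{\mathscr D}\Phi_k+2\Big(\frac{Ck}d\Big)^k,\qquad \Psi_k(m_\star)\le\min_{\mathscr D}\Psi_k+2\Big(\frac{Ck}d\Big)^k. \tag{1.6}$$

For large $d$, the choice $k=\lfloor d/(eC)\rfloor$ gives an error $e^{-cd}$. Thus the free energy of every model in the class is given, up to an exponentially small error, by an explicit minimization in $n$ variables. The error term cannot be improved.

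**Theorem 1.2.** *There is $c>0$ such that, whenever $d\ge3$ and $1\le k\le d$, some model with $n=1$ satisfies*
$$\Psi_k(m_\star)\ge\min_{\mathscr D}\Psi_k+(ck/d)^k\qquad\text{for all }m_\star\in\mathscr M(J,b).$$

The proof of (1.1) compares the system with independent spins. We compare it instead with the system obtained by deleting the Fourier modes with $|\hat P|>\epsilon$. These form an exponentially small fraction of all modes, and the infrared bound controls them. (A splitting of the coupling into parts of low rank and of small norm is used for sampling in [KLR].) The main task is to analyze the system that remains.

Let $\mathbb T=(\mathbb Z/\ell\mathbb Z)^d$, with $\ell\ge4$ even and $N=\ell^d$, and write $\langle X,Y\rangle=\sum_xX_x\cdot Y_x$. A *kernel* is a real, symmetric, translation-invariant matrix $A$ on $\mathbb T$. We write $|A|_{\rm op}$ for its operator norm and $|A|_2$, $|A|_\infty$ for the norms of a row. For a random field $Y$, put $\|Y\|^2=N^{-1}\sum_x\mathbb E|Y_x|^2$.

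Let $\lambda$ be a compactly supported probability measure on $\mathbb R^n$ with
$$g(u):=\log\int e^{u\cdot X}\lambda(dX)\le n+\tfrac12|u|^2,\qquad u\in\mathbb R^n, \tag{1.7}$$
and define
$$p(A)=\frac1{2N}\log\iint e^{\langle X,AX'\rangle}\,\lambda^{\mathbb T}(dX)\,\lambda^{\mathbb T}(dX'). \tag{1.8}$$

**Key Estimate.** *There are $\epsilon,c\in(0,1)$ and $C<\infty$, depending only on $n$, with the following property. Let $0<\gamma\le1$ and let $A$ be a kernel with*
$$A\mathbf 1=0,\qquad|A|_{\rm op}\le\epsilon,\qquad|A|_2^2\le\gamma,\qquad|A|_\infty\le\gamma. \tag{1.9}$$

*(a) If $(X,X')$ has the Gibbs law associated with (1.8), then every kernel $B$ with $|B|_{\rm op}\le1$ satisfies $\|B(X-\mathbb EX)\|\le C|B|_2+Ce^{-c/\gamma}$.*

*(b) There is a holomorphic function $\tilde p$ on $\{|\alpha|<4\}$ with $|\tilde p|\le C$ and $|p(\alpha A)-\tilde p(\alpha)|\le Ce^{-c/\gamma}$ for $0\le\alpha\le1$.*

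The rows of $A$ need not be small in $\ell^1$, so the usual high-temperature expansions do not apply. We use a heat-bath dynamics with complex spins.

## 2. Results for specific models

In this section $b=0$.

### 2.1 Potts model

Let $q\ge3$, and let $\mu$ be uniform on the vectors $e_\alpha-q^{-1}(1,\dots,1)$, $1\le\alpha\le q$, which span a hyperplane of $\mathbb R^q$. The mean-field transition occurs at $J_{\rm MF}=2\frac{q-1}{q-2}\log(q-1)<q$. There the minimizers are $0$ and $q$ vectors of a common norm $m_c>0$. It is proved in [BC] that the magnetization jumps at a point tending to $J_{\rm MF}$ as $d\to\infty$.

Call $J$ a *coexistence point* if $\mathscr M(J,0)$ has elements of norm both below and above $m_c/2$.

**Theorem 2.1 (Potts model).** *For each $q\ge3$ there are a neighborhood of $J_{\rm MF}$ and numbers $c_1,c_2,\dots$ such that the following holds. For large $d$ the neighborhood contains a coexistence point, and every such point $J_{\rm t}$ satisfies, for each $k$,*
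$$J_{\rm t}=J_{\rm MF}+\sum_{i=1}^{k-1}\frac{c_i}{(2d)^i}+O(d^{-k}),\qquad c_1=\frac{J_{\rm MF}^2}{2(q-1)} .$$

### 2.2 Cubic model

Here $\mu$ is uniform on $\{\pm e_1,\dots,\pm e_r\}\subset\mathbb R^r$. The cases $r=1,2$ reduce to the Ising model. For $r\ge4$ and large $d$, a first-order transition is proved in [BC]. For $r=3$ the mean-field transition, at $J=3$, is continuous, so (1.1) cannot produce a jump. Kim and Levy [KL] predicted a first-order transition from approximations beyond mean-field theory. We confirm this in high dimensions.

**Theorem 2.2 (Cubic model).** *Let $r=3$. For large $d$ there is $J_{\rm t}=3+\frac3{2d}+O(d^{-2})$ such that $\mathscr M(J_{\rm t},0)$ contains $m_0$ and $m_1$ with*
$$|m_0|^2=o(1/d),\qquad |m_1|^2=\frac{5+o(1)}{4d}.$$
*Moreover, $F$ is not differentiable in $J$ at $J_{\rm t}$.*

The barrier between the two phases has height of order $d^{-3}$, so the proof uses the Main Theorem with $k=4$. In neither model do we show that the transition point is unique, or that the smaller magnetization is exactly zero.

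## 3. Proofs of mean-field bounds

Throughout this section, $c$ and $C$ are positive constants depending only on $n$. We rescale the spins by $\sqrt J$ and absorb $b$ into $\mu$, which shifts all free energies by one constant. So we may assume $J=1$ and $b=0$; the new $\kappa$ is the old $J\kappa$. Write $\bar S=(PS)_0$, and let $\mu_h$ be $\mu$ tilted by $e^{h\cdot S}$.

### 3.1 Infrared bound

We use Gaussian domination [FSS]. With $D=1-P$, it states that the Gibbs measure on $\mathbb T$ satisfies
$$\mathbb E\,e^{\langle v,DS\rangle}\le e^{\frac12\langle v,Dv\rangle}\qquad\text{for all }v:\mathbb T\to\mathbb R^n .$$

**Lemma 3.1.** *Let $\nu$ be an ergodic Gibbs state with magnetization $m_\star$. Define the measure $\varrho$ by $\nu\big((S_0-m_\star)\cdot(S_x-m_\star)\big)=\int e^{i\theta\cdot x}\varrho(d\theta)$. Then*
$$\varrho(d\theta)\le\frac{n\,d\theta}{1-\hat P(\theta)},\qquad\text{and hence}\qquad\nu\big(|\bar S-m_\star|^2\big)\le nI_d .$$

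*Proof.* Let $Q$ be a real finite-range convolution and let $t>0$ be small. Take $v=\sqrt t\,Q\xi$, with $\xi$ a standard Gaussian field, and average over $\xi$. This gives
$$\mathbb E\exp\Big\{\frac t2\sum_x|(Q^*DS)_x|^2\Big\}\le\det(1-tQ^*DQ)^{-n/2}.$$
As $\ell\to\infty$, $N^{-1}$ times the logarithm of the left side tends to the decrease of the free energy under a finite-range perturbation. Using $\nu$ in the variational principle for the perturbed system, we get
$$\frac t2\int|\hat Q|^2\hat D^2\,d\varrho\le-\frac n2\int\log\big(1-t|\hat Q|^2\hat D\big)\,d\theta .$$
Divide by $t$ and let $t\downarrow0$. The measure $\varrho$ is even, and the functions $|\hat Q|^2$ are dense among nonnegative even continuous functions. Hence $\hat D^2\varrho\le n\hat D\,d\theta$. Finally, $\varrho(\{0\})=0$ by ergodicity. ∎

### 3.2 Convexity estimates

*Proof of Theorem 1.1.* Let $\nu$ be as above, so that $F=s(\nu)-\frac12\nu(S_0\cdot\bar S)$. By superadditivity of relative entropy, any set of spins contributes at least $G^*(m_\star)$ per site.

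Given the even spins, the odd spins are independent with laws $\mu_{(PS)_x}$. The relative entropy of $\mu_h$ is $h\cdot\nabla G(h)-G(h)$. The chain rule therefore gives
$$2s(\nu)\ge G^*(m_\star)+\nu\big(S_0\cdot\bar S-G(\bar S)\big).$$
Consequently
$$2F\ge G^*(m_\star)-\nu(G(\bar S))=\Phi(m_\star)+\nu(\Psi(\bar S))-\tfrac12\nu\big(|\bar S-m_\star|^2\big).$$
Since $\Psi\ge F$, Lemma 3.1 yields $\Phi(m_\star)\le F+\frac n2I_d$.

For the other bound we follow [BC]. Conditioning on the neighbors of the origin gives
$$\nu(S_0\cdot\bar S)-|m_\star|^2=\nu\big((\bar S-m_\star)\cdot(\nabla G(\bar S)-\nabla G(m_\star))\big).$$
Thus
$$0\le\nu(S_0\cdot\bar S)-|m_\star|^2\le nI_d\,\sup_h|\nabla^2G(h)|_{\rm op}\le n\kappa I_d. \tag{3.1}$$
Together with $s(\nu)\ge G^*(m_\star)$, this finishes the proof. ∎

Inequality (3.1) is invariant under rescaling of the spins, so it holds for every $J$.

### 3.3 Heat-bath dynamics with complex spins

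Fix $\lambda$ satisfying (1.7), and let $\lambda_u$ be its tilt by $e^{u\cdot X}$. Averaging $e^{g(u)}$ over a centered Gaussian $u$ of covariance $\frac12$ gives $\int e^{|X|^2/4}d\lambda\le C$. Now $u\cdot X\le|X|^2/8+2|u|^2$ and $g(u)\ge-C|u|$, so Jensen's inequality gives
$$\int|X|^2d\lambda_u\le8\log\int e^{|X|^2/8}d\lambda_u\le C(1+|u|^2),\qquad u\in\mathbb R^n. \tag{3.2}$$

Fix $M=M(n)$ with $\int(1+|X|)^2e^{|X|}d\lambda\le M$, and put $\delta=1/(12M)$ and $\sigma=8M$. For a complex function $\omega$,
$$|\omega(X)|\le\frac{|X|}{2M}\ \text{ for all }X\quad\Longrightarrow\quad\Big|\int e^{\omega}d\lambda-1\Big|\le\frac12. \tag{3.3}$$
We extend the dot product bilinearly to $\mathbb C^n$. By (3.3), $g$ is holomorphic and bounded by $1$ on $\{|u|<6\delta\}$.

Let $\zeta\in\mathbb C^n$ have density proportional to $\exp(-\sqrt{1+|z|^2/\sigma^2})$. Its law is invariant under multiplication by unit complex numbers. It is log-concave, so it satisfies a Poincaré inequality [Bo], and so do its products, with the same constant.

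We also need the following result of Bobkov and Ledoux [BL, Section 3], valid under a Poincaré inequality. If a real function $f$ of independent copies of $\zeta$ is $a$-Lipschitz for the Euclidean norm and $a'$-Lipschitz in each copy separately, then
$$\mathbb P(|f-\mathbb Ef|>r)\le2\exp\big(-c\min\{r^2/a^2,\ r/a'\}\big). \tag{3.4}$$

**Lemma 3.2.** *There are $L=L(n)\ge1$ and a map $T:\mathbb C^n\times\{u\in\mathbb C^n:|u|<3\delta\}\to\mathbb C^n$, holomorphic in $u$, such that*
$$|T(z,u)-z|\le L,\qquad|T(z,u)-T(z',u')|\le L\big(|z-z'|+|u-u'|\big).$$
*For real $u$, $T(\zeta,u)$ has the law of $X+\zeta$, where $X\sim\lambda_u$ is independent of $\zeta$.*

*Proof.* We use Moser's flow method [Mo]. For $y\in\mathbb C^n$ with $|\mathrm{Im}\,y|<\sigma/2$ and $y'\in\mathbb R^n$, put
$$V(y,y')=\sigma^{-1}\sqrt{\sigma^2+y\cdot y+|y'|^2}.$$
The radicand has real part at least $|y|^2+|y'|^2+\sigma^2/2$. So $V$ is holomorphic in $y$ and $|\nabla V|\le1/\sigma$. For $s\in[0,1]$ define
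$$v_s(y,y',u)=\frac{\int Xe^{\omega}d\lambda}{\int e^{\omega}d\lambda},\qquad\omega(X)=u\cdot X+V(y,y')-V(y-sX,y').$$
Here (3.3) applies. Hence $v_s$ is holomorphic in $(y,u)$, $|v_s|\le2M=\sigma/4$, and the first derivatives of $v_s$ in $(y,y',u)$ are bounded by $C$.

For $z=y+iy'$ with $y,y'$ real, solve $\dot y_s=v_s(y_s,y',u)$ with $y_0=y$. The solution stays in $|\mathrm{Im}\,y_s|\le\sigma/4$. Put $T(z,u)=y_1+iy'$. This is holomorphic in $u$, and Gronwall's inequality gives the Lipschitz bound.

For real $u$, the density $\rho_s$ of $sX+\zeta$ is proportional to $\int e^{u\cdot X-V(y-sX,y')}\lambda(dX)$. It solves $\partial_s\rho_s+\mathrm{div}_y(\rho_sv_s)=0$, so the flow carries $\rho_0$ to $\rho_1$. ∎

Let $A$ satisfy (1.9) with $52L\epsilon\le\frac18$. Let $[u]$ be the nearest point to $u\in\mathbb C^n$ in the closed ball of radius $2\delta$. For complex $\alpha$ with $|\alpha|\le4$, the *chain with parameter $\alpha$* is
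$$Y^{t+1}_x=T\big(\zeta^{t+1}_x,[\alpha(AY^t)_x]\big),\qquad x\in\mathbb T,$$
where the $\zeta^t_x$ are independent copies of $\zeta$, independent of $Y^0$. (Complex stochastic dynamics of this kind go back to Parisi [Pa].) For fixed noise, each step contracts $\ell^2$-distances by a factor $\frac18$ or better.

We measure the effect of the cutoff by the *excess* of a random field,
$$\mathsf e(U)=\big\|(|U|-\delta)_+\big\|,$$
with the positive part taken site by site. The excess is $1$-Lipschitz for $\|\cdot\|$. By Jensen's inequality, conditional expectations do not increase it.

**Lemma 3.3.** *Let $Z^t$ be the chain started from $Z^0=0$. For all $t$ and all kernels $B$,*
$$\|B(Z^t-\mathbb EZ^t)\|\le C|B|_2,\qquad\mathsf e(\alpha AZ^t)\le Ce^{-c/\gamma}.$$

*Proof.* By the contraction property, $Z^t$ is a $2L$-Lipschitz function of the noise in $\ell^2$. So $(BZ^t)_x$ is $2L|B|_2$-Lipschitz, and the Poincaré inequality gives the first bound.

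In particular, $(AZ^t)_x$ is $C\sqrt\gamma$-Lipschitz. It has mean zero, by translation invariance and $A\mathbf 1=0$.

Now change a single $\zeta^s_y$ by a vector of length $r$. Then $Z^s$ changes only at $y$, by at most $Lr$. If $s=t$, then $(AZ^t)_x$ changes by at most $L|A|_\infty r$. If $s<t$, then $Z^{s+1}$, and hence $Z^t$, changes by at most $C|A|_2r$ in $\ell^2$, so $(AZ^t)_x$ changes by at most $C|A|_2^2r$. Applying (3.4) to each real coordinate gives
$$\mathbb P\big(|\alpha(AZ^t)_x|>r\big)\le Ce^{-c\min\{r,r^2\}/\gamma}.$$
Integrate this against $2(r-\delta)\,dr$ over $r>\delta$. ∎

The cutoff $[\,\cdot\,]$ is not holomorphic. We compare it with a truncation by outer functions, a standard device in Hardy-space theory (see [Bou]). Let $H^\infty$ denote the bounded holomorphic $\mathbb C^n$-valued functions on the unit disc, and let $L^2$ refer to the uniform probability measure on the circle.

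**Lemma 3.4.** *For each $U\in H^\infty$ there is $U^\flat\in H^\infty$ with $|U^\flat|\le\delta$ and*
$$\|U-U^\flat\|_{L^2}\le4\|(|U|-\delta)_+\|_{L^2},\qquad\sup_{|w|\le1/4}|U(w)-U^\flat(w)|\le8\|(|U|-\delta)_+\|_{L^2}.$$

*Proof.* Let $\varphi$ be the holomorphic function with $\varphi(0)$ real whose real part is the Poisson integral of $\log_+(|U|/\delta)$. Put $U^\flat=e^{-\varphi}U$, so that $|U^\flat|\le\delta$. Since $\mathrm{Re}\,\varphi\ge0$, we have $|1-e^{-\varphi}|\le\min\{2,|\varphi|\}$. Therefore
$$|U-U^\flat|\le2(|U|-\delta)_++\delta|\varphi|.$$
On the circle, $\delta\,\mathrm{Re}\,\varphi\le(|U|-\delta)_+$ and $\|\varphi\|_{L^2}\le\sqrt2\|\mathrm{Re}\,\varphi\|_{L^2}$. This proves the first bound. The second follows from Cauchy's formula. ∎

From now on, $\mathbf w$ is uniform on the unit circle and independent of everything else.

**Lemma 3.5.** *Let $Y^0(w)$ be a square-integrable random field, affine in $w\in\mathbb C$. Let $\alpha(w)\equiv1$ or $\alpha(w)=4w$. For $|w|\le1$, let $Y^t(w)$ be the corresponding chains, all driven by the same noise, and put $\mathsf e_s=\mathsf e\big(\alpha(\mathbf w)AY^s(\mathbf w)\big)$. Then there are random functions $\hat Y^t_x\in H^\infty$ such that, for $|w_0|\le\frac14$,*
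$$\|\hat Y^t(\mathbf w)-Y^t(\mathbf w)\|+\|\hat Y^t(w_0)-Y^t(w_0)\|\le12L\sum_{s<t}8^{s+1-t}\,\mathsf e_s .$$

*Proof.* Put $\hat Y^0=Y^0$ and define recursively
$$\hat U^t=\alpha A\hat Y^t,\qquad\hat Y^{t+1}_x=T\big(\zeta^{t+1}_x,(\hat U^t_x)^\flat\big).$$
Call the two norms in the statement $\Delta_t$ and $\Delta'_t$. Since $[U^\flat]=U^\flat$ and $[\,\cdot\,]$ is $1$-Lipschitz,
$$|\hat Y^{t+1}_x-Y^{t+1}_x|\le L|(\hat U^t_x)^\flat-\hat U^t_x|+L|\hat U^t_x-\alpha(AY^t)_x|.$$
Also $\mathsf e(\hat U^t(\mathbf w))\le\mathsf e_t+4\epsilon\Delta_t$. Lemma 3.4 now gives
$$\Delta_{t+1}\le L(4\mathsf e_t+20\epsilon\Delta_t),\qquad\Delta'_{t+1}\le L(8\mathsf e_t+32\epsilon\Delta_t+4\epsilon\Delta'_t).$$
Add these inequalities and iterate, using $52L\epsilon\le\frac18$. ∎

### 3.4 Proof of Key Estimate

The constants below do not depend on $\epsilon$, which is fixed in Steps 1 and 2. Let $\mathsf W(Y,Y')$ be the infimum of $\|Y-Y'\|$ over all couplings of the two laws.

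*Step 1: One step of the chain adds rotation-invariant noise.* The fields $X$ and $X'$ have the same law. Given $X$, the $X'_x$ are independent with laws $\lambda_{u_x}$, where $u=AX$. By (3.2), $\|X\|^2\le C(1+\epsilon^2\|X\|^2)$. So $\|X\|\le C$ if $\epsilon$ is small.

Let $Y^t$ be the chain with parameter $1$ started from $X$, and put $\beta_t=\mathsf e(AY^t)$. Let $\zeta^0$ be a further independent noise field. Given $X$, both $Y^1$ and $X'+\zeta^0$ have independent coordinates. Where $|u_x|\le2\delta$, their laws agree by Lemma 3.2. Elsewhere, both have second moment at most $C(1+|u_x|^2)\le C(|u_x|-\delta)^2$. Hence
$$\mathsf W(Y^1,X+\zeta^0)\le C\beta_0 .$$

Let $Y^t(w)$ be the chain with parameter $1$ started from $X+w\zeta^0$. Then $Y^t(0)=Y^t$. By rotation invariance, $X+\mathbf w\zeta^0$ has the law of $X+\zeta^0$, so contraction gives
$$\mathsf W(Y^t(\mathbf w),Y^{t+1})\le C8^{-t}\beta_0 .$$
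Apply Lemma 3.5, in which now $\mathsf e_s\le\beta_{s+1}+C8^{-s}\beta_0$. We obtain
$$\eta_t:=\mathsf W\big(Y^t,\hat Y^t(0)\big)+\mathsf W\big(Y^{t+1},\hat Y^t(\mathbf w)\big)\le C\sum_{s\le t}4^{s-t}\beta_s. \tag{3.5}$$

*Step 2: The local fields are small.* By the mean value property, $\hat Y^t(0)$ is a conditional expectation of $\hat Y^t(\mathbf w)$. Therefore
$$\beta_t\le\beta_{t+1}+\epsilon\eta_t .$$
Fix $\tau\ge1$ and put $\Sigma=\sum_{t<\tau}2^t\beta_t$. By (3.5), $\sum_{t<\tau}2^t\eta_t\le C\Sigma$, so
$$\Sigma\le\tfrac12\Sigma+2^{\tau-1}\beta_\tau+C\epsilon\Sigma .$$
Fix $\epsilon$ so that $C\epsilon\le\frac14$ here. Then $\Sigma\le2^{\tau+1}\beta_\tau$.

By contraction, $\|Y^\tau-Z^\tau\|\le C8^{-\tau}$. Lemma 3.3 thus gives $\beta_\tau\le Ce^{-c/\gamma}+C8^{-\tau}$. With this $c$, choose $\tau=\lceil c/(\gamma\log8)\rceil$. Then $\Sigma\le C4^{-\tau}$, and so, with a smaller $c$,
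$$\sum_{t\le\tau}\beta_t+\sum_{t<\tau}\eta_t+\|Y^\tau-Z^\tau\|\le Ce^{-c/\gamma}. \tag{3.6}$$

*Step 3: Proof of (a).* The functional $\mathcal V(Y)=\|B(Y-\mathbb EY)\|$ is $1$-Lipschitz for $\mathsf W$, and conditional expectations do not increase it. Hence $\mathcal V(Y^t)\le\mathcal V(Y^{t+1})+\eta_t$. Sum over $t<\tau$, and use (3.6) and Lemma 3.3.

*Step 4: Proof of (b).* Put $f(u)=\frac12u\cdot\nabla g(u)$ and $\mathcal E(U)=N^{-1}\sum_x\mathbb Ef([U_x])$. The function $f$ is holomorphic and $C$-Lipschitz on $\{|u|<3\delta\}$, so $\mathcal E$ is $C$-Lipschitz for $\mathsf W$.

For $U=A\hat Y^t$, the function $f(U_x^\flat)$ has the mean value property. By Lemma 3.4,
$$|\mathcal E(U(0))-\mathcal E(U(\mathbf w))|\le C\,\mathsf e(U(\mathbf w))\le C(\beta_{t+1}+\eta_t).$$
The same bound follows for $|\mathcal E(AY^t)-\mathcal E(AY^{t+1})|$. Moreover, $|f(u)|\le C(1+|u|^2)$ on $\mathbb R^n$ by (3.2), so $|\mathbb Ef(u_0)-\mathcal E(u)|\le C\beta_0^2$. Summing with (3.6), we find
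$$|\mathbb Ef(u_0)-\mathcal E(AZ^\tau)|\le Ce^{-c/\gamma}.$$

Apply this to the kernel $\alpha A$, where $0\le\alpha\le1$; the time $\tau$ is unchanged. For this kernel, $\mathbb Ef(u_0)=\alpha\frac d{d\alpha}p(\alpha A)$. Writing $Z^\tau_\alpha$ for the chain from zero with parameter $\alpha$, we have
$$\Big|\alpha\frac d{d\alpha}p(\alpha A)-\mathcal E(\alpha AZ^\tau_\alpha)\Big|\le Ce^{-c/\gamma}.$$

Now use Lemma 3.5 with $Y^0=0$ and $\alpha(w)=4w$. By Lemma 3.3, every $\mathsf e_s$ is at most $Ce^{-c/\gamma}$. With $\hat U^\tau$ as in the proof of Lemma 3.5, the function
$$\chi(\alpha)=N^{-1}\sum_x\mathbb Ef\big((\hat U^\tau_x)^\flat(\alpha/4)\big)$$
is holomorphic and bounded by $C$ for $|\alpha|<4$. By Lemmas 3.4 and 3.5, it is within $Ce^{-c/\gamma}$ of $\mathcal E(\alpha AZ^\tau_\alpha)$ on $[0,1]$. In particular, $|\chi(0)|\le Ce^{-c/\gamma}$.

Put $\tilde p(\alpha)=\int_0^\alpha(\chi(s)-\chi(0))\,ds/s$. On $(0,1]$, the derivatives of $p(\alpha A)$ and $\tilde p(\alpha)$ differ by at most $Ce^{-c/\gamma}/\alpha$. They also differ by at most $C$, because $\|X\|\le C$. Hence they differ by at most $Ce^{-c/(2\gamma)}\alpha^{-1/2}$, and integration gives (b). ∎

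### 3.5 Removing the extreme modes

Fix $m\in\mathscr D$, and let $\lambda$ be the law of $X=S-m$ under $\mu_m$. Then
$$g(u)=\tfrac12|u|^2+\Psi(m)-\Psi(m+u),$$
so (1.7) holds. This is the source of the uniformity in $J$, $b$ and $\mu$.

Let $\Pi$ be the spectral projection of $P$ on $\mathbb T$ onto the eigenvalues of modulus greater than $\epsilon$, and put $A=P(1-\Pi)$. Hoeffding's inequality gives
$$|\Pi|_2^2=N^{-1}\mathrm{rank}\,\Pi\le2e^{-\epsilon^2d/2},\qquad\int_{|\hat P|>\epsilon}d\theta\le2e^{-\epsilon^2d/2}. \tag{3.7}$$
Also $|A|_2^2\le1/(2d)$ and $|A|_\infty\le1/(2d)+|\Pi|_2^2$. So $A$ satisfies (1.9) with $\gamma=1/d$ once $d\ge d_0(n)$, and we take $d_0\ge5$. For such $d$, let $\bar p$ be any limit point of $p(A)$ as $\ell\to\infty$.

**Lemma 3.6.** *For $d\ge d_0$ and $m_\star\in\mathscr M(1,0)$,*
$$F-Ce^{-cd}\le\Psi(m)-\bar p\le F+\tfrac12|m-m_\star|^2+Ce^{-cd}.$$

*Proof.* Both $K=P$ and $K=A$ are odd functions of $P$, so they join only sites of opposite parity. The integral (1.8) then splits into two equal factors, and
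$$p(K)=N^{-1}\log\int e^{\frac12\langle X,KX\rangle}\lambda^{\mathbb T}(dX). \tag{3.8}$$
Substituting $S=m+X$ shows that $N^{-1}\log Z_{\mathbb T}=p(P)-\Psi(m)$. By Jensen's inequality under the Gibbs law for $A$,
$$p(P)-p(A)\ge\frac1{2N}\mathbb E\langle X,P\Pi X'\rangle\ge\tfrac12|\mathbb EX_0|^2-\tfrac12\|\Pi(X-\mathbb EX)\|^2 .$$
Part (a) of the Key Estimate and (3.7) bound this below by $-Ce^{-cd}$. The first inequality follows.

For the second, let $\nu$ and $\varrho$ be as in Lemma 3.1. Restrict $\nu$ to a box of side $\ell$ and use it as a trial measure in (3.8). Its relative entropy per site with respect to $\mu_m^{\mathbb T}$ tends to $s(\nu)-m\cdot m_\star+G(m)$.

Let $\varrho_\ell$ give mass $N^{-2}\nu\big(|\sum_x(S_x-m_\star)e^{i\theta\cdot x}|^2\big)$ to each $\theta$ in the dual torus. Since $A\mathbf 1=0$,
$$N^{-1}\nu(\langle X,AX\rangle)=\int_{|\hat P|\le\epsilon}\hat P\,d\varrho_\ell .$$
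The Fourier coefficients of $\varrho_\ell$ converge to those of $\varrho$, and $\varrho$ is absolutely continuous. So we may pass to the limit and obtain
$$\bar p\ge\tfrac12\int_{|\hat P|\le\epsilon}\hat P\,d\varrho-s(\nu)+m\cdot m_\star-G(m).$$
Since $F=s(\nu)-\frac12|m_\star|^2-\frac12\int\hat P\,d\varrho$, this gives
$$\Psi(m)-\bar p\le F+\tfrac12|m-m_\star|^2+\tfrac12\varrho(|\hat P|>\epsilon).$$
The integral $\int(1-\hat P)^{-2}d\theta$ is finite for $d=5$, and nonincreasing in $d$ by Jensen's inequality. Lemma 3.1, Cauchy–Schwarz and (3.7) therefore bound the last term by $Ce^{-cd}$. ∎

### 3.6 Proof of Main Theorem

It remains to expand $\bar p$. Let $p_j$ be the sum of $w_\Gamma(m)t_\Gamma$ over bridgeless $\Gamma$ with $j$ edges. By (1.3),
$$p_j=\sum_{j/2\le i<j}p_{j,i}(2d)^{-i},\qquad a_i(m)=\sum_{i<j\le2i}p_{j,i},$$
with $p_{j,i}$ independent of $d$.

**Lemma 3.7.** *There is $C_1=C_1(n)$ such that $\sum_j|p_{j,i}|\le(C_1i)^i$ for all $i\ge1$.*

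*Proof.* For $r\ge2$, the $r$-th derivatives of $G$ at $m$ are those of $g$ at $0$. By Cauchy's estimate they are at most $C^rr!$. Counting degree sequences and pairings of half-edges gives
$$\sum_{\Gamma:\,|V|=v,\,|E|=j}\frac{\prod_{x\in V}\deg(x)!}{|\mathrm{Aut}\,\Gamma|}\le\frac{4^j(2j)^j}{v!}.$$
Summing along a spanning tree gives $t_\Gamma\le(2d)^{v-j-1}$, and $v\le j$ for bridgeless graphs. Hence, for every integer $d\ge j$,
$$|p_j|\le C^j\sum_v\frac{(2j)^v}{v!}\le(Ce^2)^j .$$

Regard $p_j$ as a polynomial of degree less than $j$ in the variable $j/d$, and interpolate at $d=j+l$ for $0\le l\le j$. The nodes lie in $[\frac12,1]$, and nodes $l,l'$ are at distance at least $|l-l'|/(4j)$. So the coefficients of the $l$-th Lagrange polynomial are at most $(8j)^j/(l!\,(j-l)!)\le C^j$. It follows that $|p_{j,i}|\le C^j(2j)^i$. Finally, use $j\le2i$. ∎

**Lemma 3.8.** *For each sufficiently small $c_0=c_0(n)>0$ and all $d\ge d_0$,*
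$$\Big|\bar p-\sum_{j\le c_0d}p_j\Big|\le Ce^{-cd}.$$

*Proof.* Put $P_0(x,y)=P(x,y)-1/N$. We compare the Taylor coefficients of $p(\alpha P_0)$ at $\alpha=0$ first with $p_j$, and then with those of the function $\tilde p$ that the Key Estimate assigns to $A$.

By the linked-cluster theorem [Wo], the $j$-th coefficient of $p(\alpha P_0)$ is a sum over connected bipartite multigraphs $\Gamma$ with $j$ edges. Each term is the product of $w_\Gamma$, formed from the cumulants of $\lambda$, and
$$N^{-1}\sum_{x:V\to\mathbb T}\ \prod_{uv\in E}P_0(x_u,x_v).$$
Expand this product, choosing $-1/N$ on a set $E'$ of edges. The resulting term is $O(1/N)$ unless deleting $E'$ leaves $|E'|+1$ components, that is, unless $E'$ consists of bridges. In that case it tends to $(-1)^{|E'|}t_\Gamma$. Graphs with a bridge thus cancel. Since $t_\Gamma=0$ for non-bipartite $\Gamma$, the $j$-th coefficient tends to $p_j$ as $\ell\to\infty$.

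For $0\le\alpha\le\epsilon$, every kernel on the segment from $\alpha A$ to $\alpha P_0$ satisfies (1.9) with $\gamma=1/d$. We have $P_0-A=\Pi P_0\Pi$, and this kernel annihilates constants. So the derivative of $p$ along the segment is at most $\|\Pi(X-\mathbb EX)\|^2$ in modulus. By part (a) of the Key Estimate,
$$|p(\alpha A)-p(\alpha P_0)|\le Ce^{-cd},\qquad0\le\alpha\le\epsilon. \tag{3.9}$$

For $i\ge0$ put $r_i=2^{-i}\epsilon$. The kernel $r_iP_0$ satisfies (1.9) with $\gamma=2^{-i}/d$. Part (b) gives functions $\tilde p_i$, holomorphic and bounded by $C$ on $\{|\alpha|<4r_i\}$, that are within $Ce^{-c2^id}$ of $p(\alpha P_0)$ on $[0,r_i]$. Put $\tilde p_{-1}=\tilde p$. Then $|\tilde p_i-\tilde p_{i-1}|\le Ce^{-c2^id}$ on $[0,r_i]$, where for $i=0$ we use (3.9).

By the two-constants theorem for a slit disc, the same bound holds on $\{|\alpha|\le r_i\}$ with a smaller $c$. So the $j$-th coefficient of $\tilde p_i-\tilde p_{i-1}$ is at most
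$$Cr_i^{-j}e^{-c2^id}. \tag{3.10}$$
On a fixed torus, $p(\alpha P_0)$ is holomorphic and bounded by $1$ near $0$. So for large $i$, (3.10) also bounds the $j$-th coefficient of $\tilde p_i(\alpha)-p(\alpha P_0)$.

If $c_0$ is small and $j\le c_0d$, the sum of (3.10) over $i$ is at most $Ce^{-cd}$. For these $j$, the coefficients of $\tilde p$ and $p(\alpha P_0)$ therefore differ by at most $Ce^{-cd}$. For $j>c_0d$, the coefficients of $\tilde p$ are at most $C4^{-j}$. Since $|p(A)-\tilde p(1)|\le Ce^{-cd}$, the lemma follows on letting $\ell\to\infty$. ∎

*Proof of Main Theorem.* The two middle inequalities in (1.5) hold because $m_\star\in\mathscr D$. Take $c_0\le1/(2eC_1)$.

Suppose first that $d\ge d_0$ and $2k\le c_0d$. The sum in Lemma 3.8 then contains every $p_{j,i}$ with $i<k$. By Lemma 3.7, its other terms contribute at most
$$\sum_{k\le i\le c_0d}(C_1i/d)^i\le2(C_1k/d)^k,$$
since consecutive terms have ratio at most $\frac12$. Also $e^{-cd}\le k!/(cd)^k$. Hence
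$$|\Psi(m)-\bar p-\Psi_k(m)|\le(Ck/d)^k\qquad\text{for every }m\in\mathscr D .$$
Insert this in Lemma 3.6 and optimize over $m$. This gives the outer inequalities in (1.5).

In all other cases $k\ge cd$. Then Lemma 3.7 gives $|\Psi_k-\Psi|\le(Ck/d)^k$ on $\mathscr D$, and we may enlarge $C$ so that $(Ck/d)^k\ge n$. Now (1.5) follows from $\Psi\ge F$, (1.2) and Theorem 1.1.

Finally, (1.6) follows from (1.5) because $\Psi_k\le\Phi_k$ on $\mathscr D$. ∎

## 4. Proofs of results for specific models

We return to the original units, set $b=0$, and write $z=1/(2d)$. Note that $\Psi_k(m)$ is real-analytic in $(m,J,z)$.

### 4.1 General considerations

**Lemma 4.1.** *Let $a(J)$ be continuous on a compact interval $I\subset(0,\infty)$. Suppose that $|m|\ne a(J)$ whenever $J\in I$ and $m\in\mathscr M(J,0)$, and that each of $|m|<a(J)$ and $|m|>a(J)$ occurs for some such pair. Then both occur at one value of $J$.*

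*Proof.* Since $I$ is connected and each $\mathscr M(J,0)$ is nonempty, it suffices to show that $J\mapsto\mathscr M(J,0)$ has a closed graph.

Take ergodic Gibbs states with couplings $J_l\to J$ and magnetizations $m_l\to m$. A subsequential limit is a translation-invariant Gibbs state at $J$ with magnetization $m$. The bound $\varrho\le nJ^{-1}(1-\hat P)^{-1}d\theta$ of Lemma 3.1 passes to the limit, so $\varrho(\{0\})=0$. Almost every ergodic component therefore has magnetization $m$. ∎

### 4.2 Potts model

*Proof of Theorem 2.1.* At $J_{\rm MF}$, the minimizers have color frequencies $(\frac1q,\dots,\frac1q)$ and the permutations of $(\frac{q-1}q,\frac1{q(q-1)},\dots,\frac1{q(q-1)})$; see [BC, Section 2.1]. Thus $m_c^2=(q-2)^2/(q(q-1))$.

At the symmetric minimizer, all $q-1$ eigenvalues of $\nabla^2G$ equal $1/q$. At the others, one equals $1/q$ and the remaining $q-2$ equal $1/(q(q-1))$. Since $J_{\rm MF}<q$, all these minima of $\Psi$ are nondegenerate. They continue analytically to local minima of $\Psi_k$ for $(J,z)$ near $(J_{\rm MF},0)$.

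Let $\psi_k(J,z)$ be the value at the asymmetric minima minus the value at the symmetric one. At $(J_{\rm MF},0)$ we have $\psi_k=0$ and, by (1.4), for $k\ge2$,
$$\partial_J\psi_k=-\tfrac12m_c^2,\qquad\partial_z\psi_k=\frac{J_{\rm MF}^2}4\,\frac{(q-2)^2}{q(q-1)^2}.$$
So $\{\psi_k=0\}$ is an analytic curve $J=J_k(z)$ with initial slope $c_1$. Since $\psi_{k+1}-\psi_k=O(z^k)$, the Taylor coefficients of $J_k$ of order less than $k$ do not change when $k$ increases. They define the $c_i$.

Take $J$ in a small fixed interval around $J_{\rm MF}$, and $d$ large. By Theorem 1.1, every magnetization lies in one of $q+1$ small balls around the minimizers. At the left endpoint only the symmetric ball is possible, and at the right endpoint only the others are. Lemma 4.1 provides a coexistence point.

At any coexistence point, (1.6) gives $\psi_k(J_{\rm t},z)=O(z^k)$. Hence $J_{\rm t}=J_k(z)+O(z^k)$. ∎

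### 4.3 Cubic model

*Proof of Theorem 2.2.* Comparison of Taylor coefficients shows that
$$e^{G(h)}=\tfrac13\sum_i\cosh h_i\le\tfrac13(2+\cosh|h|)<e^{|h|^2/6}\qquad\text{for }h\ne0 .$$
So at $J=3$ the only minimizer of $\Psi$ is $0$. By Theorem 1.1, all magnetizations tend to $0$ as $J\to3$ and $d\to\infty$.

Put $h=Jm$, $s=|h|^2$ and $\omega=\sum_{i<j}h_i^2h_j^2$. Then
$$G(h)=\frac s6-\frac\omega{36}-\frac{s^3}{3240}+O(s\omega+s^4).$$
On a coordinate axis, $\nabla^2G$ has the eigenvalue $\frac13-\frac{s^2}{108}$ once and $\frac13-\frac s{18}+\frac{s^2}{216}$ twice, up to $O(s^3)$. Hence on the axis
$$a_1=\frac{J^2}4\Big(\frac13-\frac{2s}{27}+\frac{s^2}{162}+O(s^3)\Big).$$
Since $\Psi_4$ is analytic and invariant under signed permutations of the coordinates,
$$\Psi_4(m)-\Psi_4(0)=\tau s-\Big(\frac{J^2z}{648}+O(z^2)\Big)s^2+\frac{1+O(z)}{3240}\,s^3+\frac{1+O(z)}{36}\,\omega+O(s\omega+s^4),$$
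where $\tau=\frac1{2J}-\frac16+\frac{J^2z}{54}+O(z^2)$ is analytic in $(J,z)$.

For $t\in[\frac18,\frac16]$, the equation $\tau=tz^2$ defines a continuous, strictly decreasing function $J(t)=3+3z+O(z^2)$. Put $s=zy$ and
$$\phi_t(y)=ty-\frac{y^2}{72}+\frac{y^3}{3240}=y\Big[t-\frac5{32}+\frac{(y-45/2)^2}{3240}\Big].$$
For $m=o(1)$, the terms containing $\omega$ have a nonnegative sum. So
$$z^{-3}\big[\Psi_4(m)-\Psi_4(0)\big]\ge\phi_t(y)+o(1)(y^2+y^3),$$
with equality on the axes.

Now apply (1.6) with $k=4$, comparing $m_\star$ with points on an axis. The value $y_\star$ belonging to any $m_\star\in\mathscr M(J(t),0)$ is bounded, and uniformly in $t$,
$$\phi_t(y_\star)\le\min_{y\ge0}\phi_t(y)+o(1). \tag{4.1}$$

For all our $t$, we have $\phi_t(y)\ge y/100$ on $[0,10]$. So $y_\star\ne10$ for large $d$. At $t=\frac18$ the minimum of $\phi_t$ is negative, so $y_\star>10$. At $t=\frac16$ we have $\phi_t(y)\ge y/96$ everywhere, so $y_\star<10$. By Lemma 4.1, values $y_0<10<y_1$ occur together at some $J_{\rm t}=J(t)$.

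Applied to $y_0$, (4.1) gives $y_0=o(1)$ and $\min\phi_t\ge-o(1)$, whence $t\ge\frac5{32}-o(1)$. Applied to $y_1$, it then gives $y_1\to\frac{45}2$. Since $|m|^2=zy/J^2$, the magnetizations are as stated.

It remains to compare the energies. We have $\nabla^2G=\mathrm{diag}(\pi)-\nabla G\otimes\nabla G$, where $\pi_i=\cosh h_i/\sum_j\cosh h_j$. If every $\pi_i\le\frac34$, then $|\nabla^2G|_{\rm op}\le\frac34$. If some $\pi_i>\frac34$, then $\cosh h_i>6$, so $|\nabla G|^2>\frac12$ and $\mathrm{Tr}\,\nabla^2G<\frac12$. By (3.1),
$$|m_\star|^2\le\nu(S_0\cdot\bar S)\le|m_\star|^2+\tfrac94I_d .$$
Since $I_d\sim z$ and $|m_1|^2-|m_0|^2\sim\frac52z$, the two states have different values of $-\frac12\nu(S_0\cdot\bar S)$. By the variational principle, both values are supergradients of $J\mapsto F$ at $J_{\rm t}$. ∎

## 5. Optimality of the error term

*Proof of Theorem 1.2.* Take $b=0$ and $0<J\le\frac12$.

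First let $\mu$ be the standard Gaussian measure on $\mathbb R$. The free energy is
$$F^0(J)=\tfrac12\int\log(1-J\hat P)\,d\theta=-\sum_{j\ge1}\frac{J^{2j}}{4j}P^{2j}(0,0),$$
and $|F^0|<0.1$. Each $a_i$ is constant in $h$. So $\Psi_k$ is minimal at $0$, where its value $\pi(J)$ is a polynomial of degree less than $2k$ with $\pi(0)=0$.

Counting closed walks that use $k$ different directions gives
$$P^{2k}(0,0)\ge\binom dk\frac{(2k)!}{(2d)^{2k}}\ge\Big(\frac k{e^2d}\Big)^k .$$
The derivative of order $2k$ of $\pi-F^0$ is at least $(2k)!\,P^{2k}(0,0)/(4k)$ on $[0,\frac12]$. Taking the finite difference of order $2k$ with step $1/(4k)$, we get
$$\max_{[0,1/2]}|\pi-F^0|\ge\frac{P^{2k}(0,0)}{4k\,(4e)^{2k}} .$$
So for some $J\in(0,\frac12]$ we have $|\pi-F^0|\ge2\Delta$, where $\Delta=(ck/d)^k\le0.1$ and $c$ is an absolute constant. Fix this $J$. Let $\tau$ be the point between $F^0$ and $\pi$ at distance $\Delta$ from $F^0$.

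We now build a compactly supported model with two wells. Let $\mu_1$ be the Gaussian measure restricted to $[-R,R]$, let $\mu_2=e^{-\tau-JR'^2/2}\delta_{R'}$, and put $\mu=\mu_1+\mu_2$. Normalizing $\mu$ only shifts all free energies by one constant. Below, $o(1)$ refers to letting $R'\to\infty$ and then $R\to\infty$.

Let $F_i$ be the free energy for $\mu_i$ alone. Clearly $F_2=\tau$. Also $F_1=F^0+o(1)$, by Šidák's inequality [Si], which states that $\mathbb P(|S_x|\le R\text{ for all }x)\ge\prod_x\mathbb P(|S_x|\le R)$ for centered Gaussian vectors.

Put $\hat\mu_i=e^{JS^2/2}\mu_i$. Then
$$e^{-\Psi(m)}=\int e^{-J(m-S)^2/2}\,(\hat\mu_1+\hat\mu_2)(dS).$$
So $\mathscr D$ consists of neighborhoods $\mathscr D_1$ of $0$ and $\mathscr D_2$ of $R'$, of bounded size. On $\mathscr D_i$, the contribution of the other well to $G$ vanishes, with all its derivatives, as $R'\to\infty$. Therefore
$$\min_{\mathscr D_1}\Psi_k=\pi+o(1),\qquad\min_{\mathscr D_2}\Psi_k=\tau+o(1). \tag{5.1}$$

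Restricting all spins to one well shows that $F\le\min\{F_1,F_2\}$. Conversely, let an ergodic Gibbs state $\nu$ have magnetization in $\mathscr D_i$. Then its spins lie in the other well with density $\vartheta=O(1/R')$.

Write the model with energy $\frac J{4d}\sum_{\langle x,y\rangle}(S_x-S_y)^2$ and single-spin measure $\hat\mu_1+\hat\mu_2$. Replace each spin in the other well by an independent sample from normalized $\hat\mu_i$. For fixed $R$, this raises the energy per site by at most $O(\vartheta)$. It raises the specific relative entropy by at most $O(\vartheta\log(1/\vartheta))$, which accounts for the positions and values of the replaced spins. The variational principle gives $F_i\le F+o(1)$.

Every $m_\star$ therefore lies in the piece $\mathscr D_i$ with the smaller $F_i$. By (5.1) and the choice of $\tau$, the minimum of $\Psi_k$ over that piece exceeds its minimum over the other piece by at least $\Delta-o(1)$. ∎
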